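\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\In}{\mathrm{I}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
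\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title[Rank stability in a positive proportion of extensions]{Rank stability of elliptic curves in a positive proportion of extensions with Galois group $B\ltimes T$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rank stability, Selmer groups of elliptic curves, Malle's conjecture}
\subjclass[2020]{11G05, 11R45, 11R34}

\begin{abstract}
Let $p$ be an odd prime, $K/\Q$ a Galois extension with group $B$, and $T$ a finite abelian $p$-group with an action of $B$. Order the extensions $L/K/\Q$ with group $B\ltimes T$ by discriminant. For every elliptic curve $E_{/\Q}$ whose $p^\infty$-Selmer group over $K$ is finite, we show that $E(L)$ has rank zero for a positive proportion of the fields $L$. Pathak and Ray had constructed, under several further hypotheses, an infinite set of such fields of density zero. The main step is to prove that for $100\%$ of the fields, the part of the Selmer group on which $T[p]$ acts nontrivially has the least corank that parity permits. We also replace the lower bound of Pathak and Ray for the number of $L$ with $\Sel_p(E/L)=0$ by an asymptotic formula.
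\end{abstract}

\maketitle

\section{Introduction}
\subsection{The setting and earlier work}

Let $E$ be an elliptic curve over a number field $F$. The group $E(F)$ is finitely generated, and its rank is usually bounded by descent. For a prime $p$, the Selmer group $\Sel_{p^\infty}(E/F)$ contains $E(F)\otimes\Q_p/\Z_p$, and the quotient is the $p$-primary part of the Tate--Shafarevich group. The corank of the Selmer group is thus an upper bound for the rank, and the two are conjectured to be equal.

One expects that in a natural family of extensions of $F$ the rank rarely grows, except where a root number forces it to. For cyclic extensions, David, Fearnley and Kisilevsky \cite{DFK} made precise conjectures of this kind. Mazur and Rubin \cite{MR18} constructed infinitely many cyclic extensions in which no new points appear, and in \cite{MR07} they exhibited forced growth of the Selmer corank in dihedral extensions. Smith \cite{Sm1,Sm2} found the distribution of $2^\infty$-Selmer groups in many quadratic twist families, and bounded the average rank in cyclic extensions of any prime degree. Building on Klagsbrun--Mazur--Rubin \cite{KMR}, Keliher and Park \cite{KP} proved rank stability in a positive proportion of cyclic extensions of degree $p$, assuming the extended Riemann hypothesis and a large mod $p$ image. Koymans and Smith \cite{KS} determined the distribution of $3$-Selmer groups in cubic twist families, where the first descent gives groups of unbounded size.

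Pathak and Ray \cite{PR} studied extensions with group $B\ltimes\Z/p^n\Z$ which contain a fixed abelian field $K$ with group $B$; see \cite{PR2} for their later work on $p$-groups. They assume that $p\geq5$, that $\Sel_p(E/K)=0$, that $\mu_{p^n}\subset K$, that $B$ acts nontrivially modulo $p$, that $K\cap\Q(E[p])=\Q(\mu_p)$, and that the mod $p$ representation of $E$ is surjective. They then show that the number of these extensions with $|\Delta_L|\leq x$ and $\Sel_p(E/L)=0$ is
\begin{equation}\label{PRbound}
\gg x^{\frac1{|B|(p^n-1)}}(\log x)^{p^{n-1}(p-1)\alpha-1},\qquad \alpha=\frac{p^2-p-1}{[K:\Q(\mu_p)](p-1)(p^2-1)}.
\end{equation}
This accounts for $0\%$ of the family. Our purpose is to reach a positive proportion, and to dispense with the auxiliary hypotheses.

\subsection{Statement of the main results}
Let $p$ be an odd prime and let $K/\Q$ be any finite Galois extension, with group $B$. Let $T\neq0$ be any finite abelian $p$-group with an action of $B$, and put $\G=B\ltimes T$. A \emph{$(\G,K)$-extension} is a Galois extension $L/\Q$ containing $K$ for which there is an isomorphism $\Gal(L/\Q)\simeq\G$ compatible with the maps to $B$. Let $M_{\G,K}(x)$ count those with $|\Delta_L|\leq x$. Set
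\[a=|\G|\,(1-1/p),\]
and let $b$ be the number of Galois orbits of nonzero elements of $\Hom(\mu_p,T)$. Then
\begin{equation}\label{total}
M_{\G,K}(x)\sim c\,x^{1/a}(\log x)^{b-1}
\end{equation}
with $c>0$; see Alberts--O'Dorney \cite{AO}, or Section \ref{s2}.

Let $R_{\G,K}(E;x)$ count the $(\G,K)$-extensions with $|\Delta_L|\leq x$ for which $\Sel_{p^\infty}(E/L)$ and $\Sel_{p^\infty}(E/K)$ have the same corank. All of these satisfy $\rank E(L)=\rank E(K)$.

\begin{theorem}\label{thmA}
Let $E_{/\Q}$ be an elliptic curve. Assume that at least one of the following holds.
\begin{enumerate}
\item The group $\Sel_{p^\infty}(E/K)$ is finite.
\item No nontrivial character of $T$ is $B$-conjugate to its inverse.
\end{enumerate}
Then $R_{\G,K}(E;x)/M_{\G,K}(x)$ tends to a positive limit as $x\to\infty$. In particular, in case {\rm(1)}, a positive proportion of the $(\G,K)$-extensions satisfy $\rank E(L)=0$.
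\end{theorem}

Some assumption is needed, on account of the dihedral examples in \cite{MR07}. With no assumption at all, we prove that the limit exists, and that it is positive as soon as the corank is unchanged in a single $(\G,K)$-extension.

Theorem \ref{thmA} rests on a density one statement. We give it here in its simplest form; Proposition \ref{minimal} covers curves with complex multiplication as well.

\begin{theorem}\label{thmB}
Let $E_{/\Q}$ be an elliptic curve with $\operatorname{End}_K(E)=\Z$. For $100\%$ of the $(\G,K)$-extensions $L$, ordered by discriminant, the following holds. Every irreducible $\overline{\Q}_p$-representation $\rho$ of $\G$ which is nontrivial on $T[p]$ occurs in
\[\Hom\big(\Sel_{p^\infty}(E/L),\Q_p/\Z_p\big)\otimes\overline{\Q}_p\]
at most once, and does not occur unless $\rho$ is orthogonal.
\end{theorem}

The restriction on $\rho$ comes from the ordering, since each possible subfield $L^{T[p]}$ is shared by a positive proportion of the fields $L$.

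Finally, we determine the quantity that is bounded below in \eqref{PRbound}. Let $N_{\G,K}(E;x)$ count the $(\G,K)$-extensions with $|\Delta_L|\leq x$ and $\Sel_p(E/L)=0$. Let $\cP_E$ be the set of primes $\ell\nmid p\Delta_K$ of good reduction such that $\widetilde E(k_v)[p]=0$ for the primes $v\mid\ell$ of $K$, where $k_v$ is the residue field. Let $\beta$ be the mean value, over all primes $\ell$, of
\[1_{\cP_E}(\ell)\cdot\#\{0\neq m\in T[p]:\operatorname{Frob}_\ell m=\ell m\}.\]

\begin{theorem}\label{thmC}
Assume that $\Sel_p(E/K)=0$ and $E(K(\mu_p))[p]=0$. Then $0<\beta<b$, and for some $c>0$,
\[N_{\G,K}(E;x)\sim c\,x^{1/a}(\log x)^{\beta-1}.\]
\end{theorem}

The hypotheses of \cite{PR} imply those of all three theorems. In that setting $a=|B|p^{n-1}(p-1)$, so the power of $x$ is larger than in \eqref{PRbound} when $n\geq2$. When $n=1$, the primes that split in $K$ already contribute $(p-1)\alpha$ to $\beta$. The inequality $\beta<b$ shows that the vanishing of $\Sel_p(E/L)$ cannot give a positive proportion. We do not treat $p=2$.

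\subsection{Method of proof}
The $(\G,K)$-extensions are parametrized by cocycles with values in $T$. In Section \ref{s2} we count these by Poitou--Tate duality, in the manner of \cite{FLN,AO}. Section \ref{s3} combines this count with a criterion from \cite{PR} to prove Theorem \ref{thmC}.

The other two theorems require descents of arbitrary depth. We follow Smith's strategy \cite{Sm0,Sm1} of arranging twists in grids, and of expressing an alternating sum of pairings over a cube through a Frobenius element in a governing field. As in \cite{KS}, the first descent can give groups of unbounded size, and we rely on very strong equidistribution of symbols of R\'edei type.

Section \ref{s4} constructs the grids, which we call boxes. Section \ref{s5} attaches to each point $y$ of a box a $p$-adic bilinear form $\Theta_y$, modelled on Tate's cochain formula for his duality pairing, whose kernels contain the Selmer groups. The first $r$ digits of $\Theta_y$ behave like a polynomial in $y$ of degree less than $r$. The Cauchy--Schwarz inequality removes them, and the Chebotarev theorem shows that the next digit is equidistributed. In Section \ref{s6}, a first moment computation shows that after a bounded number of digits only boundedly many candidates for a Selmer class remain, on average. A symmetric self-duality then eliminates the candidates at a geometric rate. Section \ref{s7} deduces Theorems \ref{thmA} and \ref{thmB}, with the help of the parity formula of Mazur--Rubin and Nekov\'a\v r.

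\section{\bf Cocycles with prescribed ramification}\label{s2}

Write $G=\Gal(\overline\Q/\Q)$. For a finite set $S$ of primes containing $p$, let $G_S$ be its maximal quotient unramified outside $S\cup\{\infty\}$. All cochains are continuous. We fix a generator of $\Z_p(1)$ and write $\be$ for the standard character of $\Q_p/\Z_p$. For each prime $v$ choose a decomposition group $G_v$, with inertia group $\In_v$. For $\ell\neq p$ choose a Frobenius element $\phi=\phi_\ell\in G_\ell$ and an element $\tau=\tau_\ell\in\In_\ell$ such that $\phi\tau\phi^{-1}=\tau^\ell$ and the Kummer cocycle of $\ell$ sends $\tau$ to our generator.

For a $2$-cochain $\xi$ of $G_\ell$ with values in $\Z_p(1)$ or $\mu_{p^k}$, put
\[\tr_\ell\xi=\ell^{-1}\Big(\xi(\phi,\tau)-\xi(\tau^\ell,\phi)-\sum_{i=1}^{\ell-1}\xi(\tau^i,\tau)\Big).\]
This vanishes on coboundaries, and equals $1$ on the cup product of the unramified character $\phi\mapsto1$ with the Kummer cocycle of $\ell$. It therefore induces the local invariant $\inv_\ell$. For $1$-cochains $w',w$ in dual modules we have
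\begin{equation}\label{localformula}
\tr_\ell(w'\cup w)=\begin{cases}\ell^{-1}\langle w'(\phi),\phi w(\tau)\rangle&\text{if }w'|_{\In_\ell}=0,\\-\ell^{-1}\langle w'(\tau^\ell),\tau^\ell w(\phi)\rangle&\text{if }w|_{\In_\ell}=0.\end{cases}
\end{equation}

Let $W$ be a finite $p$-primary $G$-module and $W^*=\Hom(W,\mu_{p^\infty})$. If $W$ is unramified at $\ell\neq p$, then $w\mapsto w(\tau_\ell)$ identifies $H^1(G_\ell,W)/H^1_{\rm nr}$ with $W^{\phi_\ell=\ell}$. Call $S$ \emph{large} for $W$ if $W$ is unramified outside $S$, and every class in $H^1(G_S,W)$ or $H^1(G_S,W^*)$ which is locally trivial on $S$ is locally trivial everywhere. The groups of such classes are finite and decrease as $S$ grows. So large sets exist, and they remain large when primes are added. A field \emph{splits} a cocycle if its absolute Galois group acts trivially on the module and is killed by the cocycle.

We use Poitou--Tate duality \cite[Ch.~VIII]{NSW} in the following form. Let $W$ be unramified outside $S$. Classes $w_v\in H^1(G_v,W)$ for $v\in S$, and elements $x_\ell\in W^{\phi_\ell=\ell}$ for $\ell\notin S$, almost all zero, come from a global cocycle if and only if
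\begin{equation}\label{PT}
\sum_{v\in S}\inv_v(\xi\cup w_v)+\sum_{\ell\notin S}\langle\xi(\phi_\ell),x_\ell\rangle=0\quad\text{for all }\xi\in Z^1(G_S,W^*).
\end{equation}

\begin{lemma}\label{sections}
Let $S$ be large for $W$, let $\ell\notin S$, and let $x\in W^{\phi_\ell=\ell}$.
\begin{enumerate}
\item[(a)] There is a cocycle unramified outside $S\cup\{\ell\}$ with value $x$ at $\tau_\ell$.
\item[(b)] Let $S_1\supseteq S$ and let $\ell\neq\ell'$ lie outside $S_1$. Suppose $\phi_\ell$ and $\phi_{\ell'}$ agree on a Galois field splitting $W$ and all of $Z^1(G_{S_1},W^*)$. Then there is a cocycle which is locally trivial on $S_1$, is unramified outside $\{\ell,\ell'\}$, and has values $x,-x$ at $\tau_\ell,\tau_{\ell'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functional $\xi\mapsto\langle\xi(\phi_\ell),x\rangle$ kills the classes that are locally trivial on $S$. By local duality, it can be cancelled in \eqref{PT} by suitable $w_v$. This gives (a). Part (b) is \eqref{PT} for the set $S_1$.
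\end{proof}

Let $M\neq0$ be a finite $\F_p[G]$-module. Let $\cP$ be a set of primes defined by a Chebotarev condition, containing a positive density of primes with $M^{\phi_\ell=\ell}=M$. Let $b(\cP)>0$ be the mean value of $g_0(\ell)=1_\cP(\ell)(\#M^{\phi_\ell=\ell}-1)$. Take $S$ large for $M$ and containing the primes ramified in the field that defines $\cP$. For $h\in Z^1(G,M)$, let $n(h)$ be the product of the primes outside $S$ at which $h$ ramifies, and put
\[\cH_S(X)=\{h\in Z^1(G,M):h\text{ is unramified outside }S\cup\cP,\ n(h)\leq X\}.\]
We say \emph{almost all} $h$ to mean all but $o(X(\log X)^{b(\cP)-1})$ elements of $\cH_S(X)$. In proving that a property holds for almost all $h$, we are free to enlarge $S$.

For use in Section \ref{s7}, fix also a function $\delta:\F_p^\times\times M\to\{\pm1\}^k$ with $\delta(\cdot,0)=1$, invariant under the actions of $G$ and $\F_p^\times$ on $M$. Until then $\delta$ is trivial. The \emph{datum} of $h$ consists of its local classes on $S$ and the product $\prod_{\ell\notin S}\delta(\ell,h(\tau_\ell))$.

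If $g\geq0$ is multiplicative, supported on squarefree integers and bounded on primes, then by \cite[Theorem 01]{HT},
\begin{equation}\label{HT}
\sum_{n\leq X}g(n)\ll\frac X{\log X}\exp\Big(\sum_{\ell\leq X}\frac{g(\ell)}\ell\Big).
\end{equation}

\begin{proposition}\label{count}
The number of $h\in\cH_S(X)$ with a given datum is $(c+o(1))X(\log X)^{b(\cP)-1}$ with $c\geq0$, and $c>0$ for the trivial datum. For almost all $h$, every element of $M$ equals $h(\tau_\ell)$ for some $\ell\notin S$.
\end{proposition}
\begin{proof}
Detect \eqref{PT} and the condition on $\delta$ by characters. The count becomes a linear combination, over $\xi\in H^1(G_S,M^*)$ and characters $\psi$ of $\{\pm1\}^k$, of the sums $\sum_{n\leq X}g_{\xi,\psi}(n)$. Here $g_{\xi,\psi}$ is multiplicative, supported on squarefree integers prime to $S$, and
\[g_{\xi,\psi}(\ell)=1_\cP(\ell)\sum_{0\neq m\in M^{\phi_\ell=\ell}}\psi(\delta(\ell,m))\,\be(\langle\xi(\phi_\ell),m\rangle).\]
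For the trivial datum all the coefficients are positive. The number $g_{\xi,\psi}(\ell)$ is real, is at most $g_0(\ell)$, and depends only on the Frobenius class of $\ell$ in a fixed field. So its mean $b'$ is less than $b(\cP)$, unless $g_{\xi,\psi}=g_0$ outside $S$. By the Chebotarev theorem and the Selberg--Delange method \cite{GK}, the sum is $(c'+o(1))X(\log X)^{b'-1}$, with $c'>0$ in the case of $g_0$. This proves the first assertion. Forbidding one value of $h(\tau_\ell)$ lowers the mean of $g_0$, so the second follows from \eqref{HT}.
\end{proof}

We now pass to fields. Call $f\in Z^1(G,T)$ \emph{surjective} if $f(G_K)=T$. In that case $g\mapsto(f(g),g|_K)$ cuts out a $(\G,K)$-extension $L_f$. Each $(\G,K)$-extension arises from the same number of cocycles, namely the number of automorphisms of $\G$ over $B$. It therefore suffices to count cocycles. Take $M=T[p]$, and let $S$ be large for $T$ as well and contain the primes ramified in $K$.

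\begin{proposition}\label{disc}
Let $\mathcal Z$ be a nonempty set of surjective cocycles unramified outside $S\cup\cP$. Suppose that for each $f_0\in\mathcal Z$ there are a set $S'\supseteq S$, outside which $f_0$ is unramified, and a set of data containing the trivial datum, with the following property: for almost all $h\in\cH_{S'}(X)$, we have $f_0+h\in\mathcal Z$ if and only if the datum of $h$ is in that set. Then, for some $c>0$,
\[\#\{f\in\mathcal Z:|\Delta_{L_f}|\leq x\}\sim c\,x^{1/a}(\log x)^{b(\cP)-1}.\]
Moreover, finitely many cosets of $Z^1(G,M)$ contain all but an arbitrarily small proportion of $\mathcal Z$.
\end{proposition}
\begin{proof}
A prime $\ell\notin S$ at which $f(\tau_\ell)$ has order $q$ contributes $\ell^{|\G|(1-1/q)}$ to the discriminant. Thus $f_0+h$ has discriminant $Dn(h)^a$, where $D$ depends only on $f_0$ and the datum. Proposition \ref{count} gives the asserted asymptotic within each coset that meets $\mathcal Z$.

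For any $f$, let $n$ and $k$ be the products of the primes $\ell\notin S$ with $q=p$ and $q\geq p^2$ respectively. If $|\Delta_{L_f}|\leq X^a$, then $nk^{1+1/p}\leq X$. By \eqref{HT}, the number of these $f$ with $k>k_0$ is
\[\ll\sum_{k>k_0,\ k^{1+1/p}\leq X}|T|^{\omega(k)}\frac X{k^{1+1/p}}\Big(\log\frac{2X}{k^{1+1/p}}\Big)^{b(\cP)-1}\ll k_0^{-1/(2p)}X(\log X)^{b(\cP)-1},\]
where $\omega(k)$ counts prime factors. The cocycles with $k\leq k_0$ lie in finitely many cosets, because their images in $Z^1(G,T/M)$ are unramified outside a fixed finite set. Now let $k_0\to\infty$.
\end{proof}

If $f_0$ is surjective modulo $M$, then $f_0+h$ is surjective for almost all $h$, by Proposition \ref{count}. Suppose that $\cP$ contains infinitely many primes split in $K(\mu_{|T|})$. Apply Lemma \ref{sections}(b) once for each element of $T$, with disjoint pairs of these primes, and add the results. This gives
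\begin{equation}\label{exist}
\text{a surjective cocycle which is locally trivial on $S$ and unramified outside $\cP$.}
\end{equation}
Taking $\cP$ to be the set of all primes, we recover \eqref{total}, since $b(\cP)=b$ by Burnside's lemma.

\section{\bf Vanishing of $p$-Selmer groups in $(\G,K)$-extensions}\label{s3}

\begin{proposition}\label{criterion}
Assume $\Sel_p(E/K)=0$, and let $S$ contain $p$, the bad primes of $E$ and the primes ramified in $K$. For surjective $f$, we have $\Sel_p(E/L_f)=0$ if and only if $f$ is unramified outside $S\cup\cP_E$ and its local classes on $S$ lie in a certain set. This set contains the trivial classes.
\end{proposition}
\begin{proof}
By \cite[Proposition 2.3]{PR}, for a Galois $p$-extension $L/K$ the group $\Sel_p(E/L)$ vanishes exactly when
\[\gamma_v:H^1(K_v,E)[p]\longrightarrow H^1(L_w,E)[p]\qquad(w\mid v)\]
is injective for each $v$ which is bad, ramified in $L$, or above $p$. This condition depends only on the local class of $f$ below $v$, and it holds when that class is trivial. By Tate duality, $\ker\gamma_v$ is dual to $E(K_v)/(pE(K_v)+\operatorname{N}E(L_w))$. Suppose $v\nmid p$ is good and ramified. The kernel of reduction is $p$-divisible, and the reduction of a norm is divisible by the ramification index. So this quotient is $\widetilde E(k_v)/p\widetilde E(k_v)$, as required.
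\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The set $\cP_E$ is defined by a Chebotarev condition in $K(E[p])$. Since $E(K(\mu_p))[p]=0$, the image of $G_{K(\mu_p)}$ in $\operatorname{SL}_2(\F_p)$ is not a $p$-group. Neither is the image of $G_{K(\mu_{|T|})}$, which therefore contains an element without the eigenvalue $1$. Hence $\cP_E$ contains a positive density of primes split in $K(\mu_{|T|})$, and $\beta>0$. It omits the primes split in $K(E[p])$, so $\beta<b$. By \eqref{exist} and Proposition \ref{criterion}, the set of surjective $f$ with $\Sel_p(E/L_f)=0$ satisfies the hypotheses of Proposition \ref{disc}.
\end{proof}

\subsection*{An example}
Take $p=3$, $K=\Q(\mu_3)$ and $T=\mu_3$, so that the $L$ are the Galois closures of pure cubic fields. Let $E$ be the curve 11a2. It is checked in \cite[\S3]{PR} that $\Sel_3(E/K)=0$ and that the mod $3$ representation is surjective. The set $\cP_E$ corresponds to the $15$ matrices with determinant $1$ and trace $\neq2$, and the $12$ with determinant $-1$ and trace $\neq0$. Thus $\beta=2\cdot27/48=9/8$. The bound \eqref{PRbound} would read $x^{1/4}(\log x)^{-3/8}$. Our theorems give
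\[N_{\G,K}(E;x)\sim c\,x^{1/4}(\log x)^{1/8},\qquad R_{\G,K}(E;x)\sim c'x^{1/4}\log x.\]

\section{\bf Families of twists}\label{s4}

In Sections \ref{s4}--\ref{s6}, $M\neq0$ is any finite $\F_p[G]$-module, and $\cP$ is the set of primes split in a finite Galois extension $K'/\Q$. We fix a semisimple $\Q_p$-representation $\bV$ of $M\rtimes G$ with $\bV^M=0$, whose restriction to $G$ is finitely ramified and de Rham at $p$. We write $[m]$ for the action of $m\in M$. For $f\in Z^1(G,M)$, the twist $\bV_f$ is $\bV$ with the action $g*x=[f(g)]gx$. Let $\Sel(\bV_f)$ be its Bloch--Kato Selmer group. The local conditions away from $p$ are the unramified ones, and the local conditions of a representation and its Tate dual are orthogonal \cite[Proposition 3.8]{BK}.

\subsection{Lattices}
Put $e=p-1$. The space $\bV$ is a module over the ring $\Lambda=\prod_H\Z_p[\zeta_p]$, where $H$ runs over the hyperplanes of $M$ and $M$ acts on the $H$-component through $M/H$. We write $x_H$ for the $H$-component of $x$. Let $\fr=\varpi\Lambda$ be the radical, so that $\fr^e=p\Lambda$. The class $\bar m\in\fr/\fr^2$ of $[m]-1$ is additive in $m$, and $\bar m_H\neq0$ exactly when $m\notin H$.

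A \emph{lattice} is a nonzero, finitely generated, $G$-stable $\Lambda$-submodule $\cT\subset\bV$, not necessarily of full rank. Since $\bV$ is semisimple, the Jordan--Zassenhaus theorem \cite[\S24]{CR} shows that there are finitely many isomorphism classes of lattices. Fix representatives. For each of them put $V=\Q_p\cT$ and $V'=\Hom(V,\Q_p(1))$, with filtrations
\[F^iV=\fr^i\cT,\qquad F^iV'=\{x':\langle x',F^{1-i}V\rangle\subset p\Z_p(1)\}.\]
Then $\fr F^iV'=F^{i+1}V'$, and $\gr^{-i}V'\times\gr^iV\to\mu_p$ is a perfect pairing. The group $M$ acts trivially on the graded pieces, and $\bar m$ is a skew-adjoint operator of degree one.

Take $S$ to contain the primes ramified in $\bV$ or $K'$, and to be large for $M$ and for all the modules $\gr^iV$ and $\gr^iV'$, of which there are finitely many up to isomorphism. Let $K_1\supset K'(\mu_p)$ be a finite Galois extension of $\Q$, unramified outside $S$, which splits every cocycle of $G_S$ in these modules and their duals.

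\subsection{Boxes}
We shall need Frobenius \emph{elements}, and not only their conjugacy classes, to be equidistributed.

\begin{lemma}\label{cheb}
The decomposition groups can be chosen so that the following holds for every $d$. Let $N/\Q$ be Galois of degree at most $d$, and a $p$-extension of $K_1$. For $g\in\Gal(N/\Q)$ and $t\geq|\Delta_N|^{c_1}$,
\[\#\{\ell\leq t:\phi_\ell|_N=g\}=\frac{\operatorname{Li}(t)}{[N:\Q]}\Big(1+O\Big(\exp\Big(-\frac{c_2\log t}{\log|\Delta_N|}\Big)+\exp\big(-c_2\sqrt{\log t}\big)\Big)\Big),\]
with constants independent of $N$ and $t$.
\end{lemma}
\begin{proof}
For conjugacy classes this is \cite[Theorem 1.1]{TZ}, apart from the term coming from an exceptional zero. By Stark \cite[Theorem 3]{St}, such a zero belongs to a quadratic subfield of $N$. As $p$ is odd, that subfield lies in $K_1$, so the zero is bounded away from $1$.

Now conjugate the decomposition groups by independent Haar-random elements of $G$. Given $N$, $g$ and an integer $t$, Hoeffding's inequality shows that the count for $g$ differs from its expectation by more than $t^{2/3}$ with probability $O(\exp(-t^{1/3}))$. There are $t^{O_d(1)}$ fields of degree at most $d$ with $|\Delta_N|\leq t$. The Borel--Cantelli lemma completes the proof.
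\end{proof}

Put $\cL=\log\log X$. A quantity is \emph{negligible} if it is $O(\exp(-\cL^A))$ for every $A$. Divide the primes outside $S$ into intervals: single primes up to $z=\exp\exp\cL^{1/2}$, and then consecutive intervals of ratio $1+1/\cL$. A \emph{type} is a pair $(\sigma,m)$, with $\sigma\in\Gal(K_1/K')$ and $0\neq m\in M$, such that $\sigma$ acts on $m$ by the cyclotomic character. For each type, and each $\ell$ with $\phi_\ell|_{K_1}=\sigma$, choose $f_{\ell,m}\in Z^1(G_{S\cup\{\ell\}},M)$ with $f_{\ell,m}(\tau_\ell)=m$. By Lemma \ref{sections}, we may arrange that its local classes on $S$ depend only on the type.

\begin{definition}
A \emph{box} consists of a cocycle $f_*\in Z^1(G_S,M)$, a finite set $J$ of intervals, and a type $(\sigma_j,m_j)$ for each $j\in J$. Let $Y_j$ be the set of primes $\ell$ in the interval $j$ with $\phi_\ell|_{K_1}=\sigma_j$. The members of the box are the cocycles
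\[f_y=f_*+\sum_{j\in J}f_{y_j,m_j},\qquad y\in Y=\prod_{j\in J}Y_j.\]
Let $h_j$ be $\log\log$ of the right endpoint of $j$. The box is \emph{regular} if it meets $\cH_S(X)$ and, for every type and every $0\leq t\leq\cL+1$, the number of $j$ of that type with $h_j\leq t$ is within $\cL^{2/3}$ of $t/[K_1:\Q]$.
\end{definition}

The boxes partition the cocycles unramified outside $S\cup\cP$ which ramify at no more than one prime of each interval.

\begin{lemma}\label{boxes}
Almost all elements of $\cH_S(X)$ lie in regular boxes. The regular boxes have $O(X(\log X)^{b(\cP)-1})$ members in total.
\end{lemma}
\begin{proof}
By Chebyshev's bound, the sum of $1/(\ell\ell')$ over primes $t<\ell<\ell'\leq2\ell$ is $O(1/\log t)$. By \eqref{HT}, the number of cocycles ramified at two primes $\ell<\ell'$ of one interval is therefore
\[\ll\frac{X(\log X)^{b(\cP)-1}}{\log z}+\frac{X(\log X)^{\max(b(\cP)-1,0)}}{\log X},\]
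where the two terms correspond to $\ell\leq X^{1/4}$ and $\ell>X^{1/4}$. This is acceptable.

Fix a type and an integer $t\leq\cL+1$. Let $k(f)$ count the ramified primes of $f$ of that type with $\log\log\ell\leq t$. For $|s|\leq1$, Lemma \ref{cheb} and \eqref{HT} give
\[\sum_{f\in\cH_S(X)}\exp(sk(f))\ll X(\log X)^{b(\cP)-1}\exp\Big(\frac{(\exp(s)-1)t}{[K_1:\Q]}\Big).\]
Taking $s=\pm\frac14\cL^{-1/3}$ shows that deviations exceeding $\frac12\cL^{2/3}$ occur with proportion $O(\exp(-c\cL^{1/3}))$. Summing over $t$ and the types proves the first claim. A regular box has $|J|\ll\cL$, so it lies in $\cH_S(CX)$ for a constant $C$. This proves the second.
\end{proof}

From now on we fix a regular box and give $Y$ the uniform probability measure. \emph{Bounded} means bounded independently of $X$ and the box. An index $j$ is \emph{split} if $\sigma_j=1$, \emph{middle} if $\cL^{0.7}\leq h_j\leq\cL-2\cL^{0.7}$, and \emph{high} if $h_j\geq\cL-\cL^{0.7}$. Every type occurs at $\gg\cL^{0.7}$ middle indices and at $\gg\cL^{0.7}$ high ones, and only $O(\cL^{0.7})$ indices are not middle. By Lemma \ref{cheb}, $1/|Y_j|$ is negligible for middle $j$. The same lemma gives:
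\begin{equation}\label{equi}
\parbox{0.85\textwidth}{if $h_j\geq\cL/2$ and $\log|\Delta_N|\leq\exp(h_j-\cL^{1/2})$, then $\phi_{y_j}|_N$ is uniformly distributed over the lifts of $\sigma_j$, up to a negligible error.}
\end{equation}

\subsection{Cocycles with few ramified primes}
Call $y\in Y$ \emph{exceptional} if, for one of the modules $W=\gr^iV$ or $\gr^iV'$, there is a cocycle $w\in Z^1(G,W)$ unramified outside $S\cup\{y_j\}_{j\in J}$ such that
\begin{enumerate}
\item[(a)] the set $A=\{j:w(\tau_{y_j})\neq0\}$ satisfies $0<|A|\leq\cL^{0.8}$;
\item[(b)] $w(\phi_{y_k})_H=0$ for all split $k\notin A$ and all $H\not\ni m_k$.
\end{enumerate}

\begin{lemma}\label{exceptional}
The exceptional points have probability $o(1)$.
\end{lemma}
\begin{proof}
Fix $W$, the set $A$, the values $w(\tau_{y_j})$ for $j\in A$, and the local classes of $w$ on $S$. There are $\exp(o(\cL))$ choices, so it suffices to show that each occurs with probability $O(\exp(-c\cL))$. Let $j\in A$ have the greatest height, put $x=w(\tau_{y_j})$, and choose $H$ with $x_H\neq0$.

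Suppose $h_j\leq\cL/2$. Once the coordinates in $A$ are fixed, there are boundedly many $w$. For each, $g\mapsto w(g)_H$ is a nonzero homomorphism on $G_{K_1}$. There are $\gg\cL$ split indices $k$ with $m_k\notin H$ and $h_k\geq2\cL/3$. By \eqref{equi}, each satisfies (b) with probability at most $1/2$, independently of the others.

Suppose $h_j>\cL/2$, and fix every coordinate except $y_j$. Choose $x^*\in W^*$ factoring through $W_H$, with $\langle x^*,x\rangle\neq0$. There are $\gg\cL$ split indices $k\notin A$ with $m_k\notin H$ and $h_k\leq\cL/3$. For each, take $\kappa_k\in Z^1(G_{S\cup\{y_k\}},W^*)$ with $\kappa_k(\tau_{y_k})=x^*$. In the relation $\sum_v\inv_v(\kappa_k\cup w)=0$, the term at $y_k$ vanishes by (b). Hence $\langle\kappa_k(\phi_{y_j}),x\rangle$ must take a value prescribed by our choices. For any nontrivial linear combination $\kappa$ of the $\kappa_k$, the homomorphism $\langle\kappa(\cdot),x\rangle$ on $G_{K_1}$ is nonzero, as one sees on inertia. By \eqref{equi} and Fourier inversion, the values $\langle\kappa_k(\phi_{y_j}),x\rangle$ are jointly uniform up to a negligible error.
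\end{proof}

\section{\bf A bilinear form and its equidistribution}\label{s5}

Fix one of the representative lattices $\cT$. Each construction for $V$ is also made for $V'$, where it is marked with a prime.

Our spaces are complete for filtrations with $pF^i=F^{i+e}$, and $\nu(x)=\sup\{i:x\in F^i\}$. On $\Q_p$ and $\Q_p(1)$ we take $\nu=e\operatorname{ord}_p$. Cochains are filtered by their values, and linear or bilinear maps by the amount by which they raise $\nu$. A homogeneous basis over the graded field $\gr\Q_p$ lifts to an orthogonal topological basis. Consequently graded decompositions and graded linear maps can be lifted, and functionals extend from closed subspaces without lowering $\nu$.

\subsection{Polynomial functions on a box}
A \emph{cube} in distinct directions $j_1,\dots,j_k$ is a choice of $y_i^0,y_i^1\in Y_{j_i}$ for $i\leq k$. For $I\subset\{1,\dots,k\}$, let $\Delta_I$ be the iterated difference in the directions of $I$. A function $A$ on $Y$ has \emph{order $\geq n$} if $\nu(\Delta_IA)\geq n+|I|$ everywhere, for all cubes and all $I$. Its \emph{symbol} on a cube is
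\[\sum_I\overline{\Delta_IA}\,\prod_{i\in I}t_i,\qquad\overline{\Delta_IA}\in\gr^{n+|I|},\]
where the $t_i$ lie in $R_k=\F_p[t_1,\dots,t_k]/(t_1^2,\dots,t_k^2)$. The coefficient $\overline{\Delta_IA}$ does not depend on the coordinates outside $I$, since one more difference raises $\nu$. By the Leibniz rule, orders add and symbols multiply under products and composition.

For $g\in G$, the operator $y\mapsto[f_y(g)]g$ has order $\geq0$ and symbol
\begin{equation}\label{cubeaction}
\prod_{i\leq k}\big(1+t_i\overline{\chi_i(g)}\big)\,g,\qquad\chi_i=f_{y_i^1,m_{j_i}}-f_{y_i^0,m_{j_i}}.
\end{equation}
This defines an action of $G$ on each finite group $\bigoplus_I\gr^{n+|I|}V\cdot\prod_{i\in I}t_i$. The differentials and cup products of symbols are formed with this action.

\subsection{Construction of the form}
Put $\Sigma=S\cup\bigcup_jY_j$, and let $d_y$ be the differential for $V_{f_y}$. Fix $y^*\in Y$. For $v\in S$, let $Z_v$ be the space of cocycles of $G_v$ in $V_{f_{y^*}}$ that satisfy the Bloch--Kato condition. On $G_v$ we have $f_y=f_{y^*}+d\mu_v(y)$, where $\mu_v(y)\in M$ is a sum of functions of single coordinates. Put $V_j=([m_j]-1)V=\bigoplus_{H\not\ni m_j}V_H$, and
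\[C_0=\{c^0\in C^1(G_\Sigma,V):c^0|_{\In_v}=0\text{ for }v\in\Sigma\setminus S\}\oplus\bigoplus_{v\in S}Z_v,\qquad C=C_0\oplus\bigoplus_{j\in J}V_j.\]
To $\bc=(c^0,(z_v),(x_j))\in C$ and $y\in Y$ we attach a global cochain and local cocycles
\[c=c^0+\sum_j([f_{y_j,m_j}]-1)x_j,\qquad c_v=[-\mu_v(y)]z_v\ \ (v\in S),\qquad c_v=d_yx_j\ \ (v\in Y_j).\]
Note that $c=c_v$ on $\In_v$ for $v\in Y_j$. Define
\[D_y\bc=\big(d_yc,(c|_{G_v}-c_v)_{v\in S}\big)\in\mathcal E:=C^2(G_\Sigma,V)\oplus\bigoplus_{v\in S}C^1(G_v,V).\]
Every cocycle representing a class in $\Sel(V_{f_y})$ comes from an element of $\ker D_y$.

The operator $D_y$ has order $\geq0$, so $\bar D=\gr D_y$ is independent of $y$. It kills $\gr V_j$, and its kernel on $\gr C_0$ embeds in $Z^1(G_S,\gr V)$. Choose an orthogonal decomposition $C_0=P_0\oplus C_1$ with $\gr P_0$ equal to this kernel, and put $P=P_0\oplus\bigoplus_jV_j$. Then
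\begin{equation}\label{dims}
\dim P_0=O(1),\qquad\dim P=O(\cL),\qquad\dim P-\dim P'=O(1).
\end{equation}
Choose a filtered map $\pi:\mathcal E\to C_1$ such that $\bar\pi\bar D$ is the identity on $\gr C_1$. Then $\pi D_y$ is invertible on $C_1$, and the geometric series shows that its inverse has order $\geq0$. For $u\in P$, let $\bc_y(u)$ be the unique element of $u+C_1$ killed by $\pi D_y$. The map $\bc_y$ has order $\geq0$, and
\begin{equation}\label{lead}
\nu(\bc_y(u)-u)>\nu(u),\qquad\nu(D_y\bc_y(u))>\nu(u)\qquad(u\neq0).
\end{equation}
Every element of $\ker D_y$ has the form $\bc_y(u)$.

For $v\in S$, let $\tr_v:C^2(G_v,\Z_p(1))\to\Z_p$ be any linear extension of $\inv_v$. By the reciprocity law and the vanishing of $H^3(G_\Sigma,\Z_p(1))$, there is a functional $\lambda:C^3(G_\Sigma,\Z_p(1))\to\Z_p$ with
\[\lambda(d\xi)=-\sum_{v\in\Sigma}\tr_v\xi.\]
This identity also holds for $\mu_p$-valued cochains, which lift to $\Z_p(1)$. For $\bc'\in C'$ and $\bc\in C$, define
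\[Q_y(\bc',\bc)=\lambda(d_yc'\cup c)+\sum_{v\in\Sigma}\tr_v\big((c'-c_v')\cup c\big).\]

We rewrite this in two ways. For a $2$-cochain $z$ and $\ell\notin S$, put $\partial_\ell z=z(\phi,\tau)-z(\tau^\ell,\phi)$. For $\ell\in Y_j$ one computes
\begin{equation}\label{partial}
\partial_\ell d_yc=\begin{cases}(1-[m_j]^\ell)\big((c-c_\ell)(\phi_\ell)\big)&\text{if }\ell=y_j,\\0&\text{otherwise.}\end{cases}
\end{equation}
With \eqref{localformula}, this gives
\begin{equation}\label{Q1}
Q_y=\lambda(d_yc'\cup c)+\sum_{v\in S}\tr_v\big((c'-c'_v)\cup c\big)+\sum_j\sum_{\ell\in Y_j}\ell^{-1}\langle\partial_\ell d_yc',\phi_\ell\tau_\ell*x_j\rangle.
\end{equation}
On the other hand, the Leibniz rule and the orthogonality of the local conditions give
\begin{equation}\label{Q2}
Q_y=\lambda(c'\cup d_yc)-\sum_{v\in S}\tr_v\big(c'_v\cup(c-c_v)\big)+\sum_j\sum_{\ell\in Y_j}\tr_\ell(x_j'\cup d_yc).
\end{equation}
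So $Q_y(\bc',\bc)$ vanishes if $D_y\bc'=0$ or $D_y\bc=0$, and the same is true for symbols.

\begin{definition}
For $u'\in P'$ and $u\in P$, set $\Theta_y(u',u)=Q_y(\bc'_y(u'),\bc_y(u))\in\Q_p$. An \emph{$r$-atom} is a fibre of the map sending $y$ to the form $\Theta_y$ modulo $F^r$.
\end{definition}

The form $\Theta_y$ has order $\geq0$. For fixed $r$, there are $\exp(O(\cL^2))$ atoms. The next lemma bounds the obstructions that we shall meet.

\begin{lemma}\label{obstruction}
Let $\mathcal O^n$ be the group of $(z,(\xi_v))\in\gr^n\mathcal E$ killed by $\bar\pi$ such that $dz=0$, such that $z|_{G_v}=d\xi_v$ for $v\in S$, and such that $z|_{\In_\ell\times\In_\ell}=0$ and $\partial_\ell z=0$ for $\ell\in\Sigma\setminus S$. Then $\#\mathcal O^n$ is bounded.
\end{lemma}
\begin{proof}
Put $W=\gr^nV$. The extension of $G_\ell$ by $W$ defined by $z$ comes with a splitting over $\In_\ell$, and $\partial_\ell z=0$ says that a lift of Frobenius normalizes it. The splitting therefore extends to $G_\ell$. That is, $z|_{G_\ell}=d\xi_\ell$ with $\xi_\ell|_{\In_\ell}=0$.

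Thus the class of $z$ is locally trivial on $\Sigma$. By Poitou--Tate duality there are at most $\#H^1(G_S,W^*)$ such classes. On a subgroup of bounded index we therefore have $z=d\xi$, and by Lemma \ref{sections}(a) we may take $\xi$ to vanish on each $\In_\ell$. The tuple $(\xi-\xi_v)_{v\in S}$ lies in the bounded group $\prod_{v\in S}Z^1(G_v,W)$, and is well defined modulo $Z^1(G_S,W)$. So a further subgroup of bounded index lies in the image of $\bar D$, on which $\bar\pi$ is injective.
\end{proof}

\subsection{Equidistribution of the next digit}
An element $\bar u\in\gr^nP$ consists of a cocycle $w\in Z^1(G_S,\gr^nV)$ and elements $\bar x_j\in\gr^nV_j$. Call it \emph{admissible} if
\[\bar m_j\big(w(\sigma_j)-(\sigma_j-1)\bar x_j\big)=0\quad\text{for all }j.\]
By \eqref{partial}, this means that $\nu(\partial_{y_j}d_yc)\geq n+2$ for all $j$, where $c$ comes from $\bc_y(u)$ for any lift $u$ and any $y$.

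The formula $g\bullet x=gx-w(g)$ defines an affine action. For $J'\subset J$, let $\cA_H(J')$ be the affine hull of the points
\begin{equation}\label{centres}
(g\bullet\bar x_j)_H\qquad(j\in J',\ g\in G,\ gm_j\notin H),
\end{equation}
which we call \emph{centres}. The product $\cA(J')=\prod_H\cA_H(J')$ is stable under the affine action.

We apply the same definitions to a pair $(\bar u',\bar u)\in\gr^{-r}P'\times\gr^0P$, in the module $\gr^{-r}V'\oplus\gr^0V$. A middle index $j$ is \emph{frequent} if $(m_j,\bar x'_j,\bar x_j)$ is shared by at least four middle indices. The set $J_{\rm fr}$ of frequent indices omits $O(\cL^{0.7})$ elements of $J$.

\begin{definition}
The pair is \emph{linked} if both members are admissible and, for some $H$, the $\mu_p$-valued form
\begin{equation}\label{form}
\big((x',x),(z',z)\big)\longmapsto\langle\varpi^rx',z\rangle+\langle z',\varpi^rx\rangle
\end{equation}
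is not identically zero on the direction space of $\cA_H(J_{\rm fr})$.
\end{definition}

\begin{proposition}\label{digit}
Fix $r\geq r_0:=\#M+5$. Suppose that $u'\in F^{-r}P'$ and $u\in F^0P$ have linked leading terms. Then for every $r$-atom $\mathcal B$, the mean $\EE_y\,1_{\mathcal B}(y)\,\be(\Theta_y(u',u)/p)$ is negligible.
\end{proposition}
\begin{proof}
Expand $1_{\mathcal B}$ in characters of the finite group $F^0/F^r$ of bilinear forms. The absolute values of the coefficients sum to $1$. It is therefore enough to bound $\EE\,\be(\Phi)$, where $\Phi(y)-\Theta_y(u',u)/p$ is an additive function of $\Theta_y$ modulo $F^r$. Such a function is killed by every $r$-fold difference.

\emph{Step 1: choice of directions.} There are $H$ and centres $a_i=(g_i\bullet(\bar x'_{j_i},\bar x_{j_i}))_H$, for $1\leq i\leq4$, such that \eqref{form} is nonzero on $(a_1-a_2,a_3-a_4)$. The $j_i$ are frequent, so we may take them distinct. Choose further middle indices $j_5,\dots,j_{r-1}$ and a high index $j_r$, with $m_{j_i}\notin H$, so that every hyperplane other than $H$ contains one of these $m_{j_i}$. Put $g_i=1$ for $i\geq5$, and $n_i=g_im_{j_i}$. Then $\bar n_1\cdots\bar n_r$ is a nonzero multiple of $\varpi^r$ on the $H$-component, and is zero on the others. Fix all other coordinates, and write $y_i$ for the coordinate in direction $j_i$.

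Subtract from $\bc_y(u)$ the element of $\ker D_y$ given by the coboundary $d_yx_{j_r}$, which has order $\geq0$. Do likewise for $u'$, and call the results $\bc$ and $\bc'$. This changes neither their images under $D_y$ nor the value of $Q_y$, and it translates all centres by the same vector. We now have $x_{j_r}=0$ and $x'_{j_r}=0$.

\emph{Step 2: Cauchy--Schwarz.} For $0\leq k\leq r-1$, consider a cube in the first $k$ directions, together with $y_{k+1},\dots,y_{r-1}$. Say that $(*_k)$ holds if
\begin{enumerate}
\item[(i)] the symbol of $D_y\bc$ on the cube vanishes;
\item[(ii)] for $k<i\leq r-1$, the symbol of $\partial_{y_i}d_yc$ vanishes, where by \eqref{partial} we regard this as a function of order $\geq1$ in the coordinates other than $y_i$;
\end{enumerate}
and the same holds for $\bc'$, with orders lowered by $r$. These conditions do not involve $y_r$. Condition $(*_0)$ always holds, by \eqref{lead} and admissibility.

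Fix everything except $y_k$. We claim that, among the values satisfying $(*_{k-1})$, the relation ``$(y_k^0,y_k^1)$ satisfies $(*_k)$'' is an equivalence relation with boundedly many classes. The relation asks for the vanishing of the coefficients of $t_k$ in (i) and (ii). These coefficients are differences, so they add when pairs are concatenated. It suffices to show that they lie in a bounded group. This is clear for (ii).

The coefficient $(z,(\xi_v))$ in (i) satisfies the conditions of Lemma \ref{obstruction} for the action \eqref{cubeaction} over $R_{k-1}$, except that $\partial_\ell z$ may be nonzero at the primes $y_i^0,y_i^1$ with $i<k$. Indeed, $\partial_\ell z=0$ at $y_k^0$ and $y_k^1$ by part (ii) of $(*_{k-1})$, and at primes outside the cube by \eqref{partial}. The remaining $\partial_\ell z$ vanish on a subgroup of bounded index. Order the monomials of $R_{k-1}$ by degree. The first nonzero coefficient of an element of this subgroup lies in some $\mathcal O^n$. The subgroup is therefore bounded, and the claim follows.

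We refine the relation when $k=r-1$. If $(*_{r-1})$ holds, then the symbols $\tilde w',\tilde w$ of $c',c$ are cocycles. They are unramified outside $S_1$, the union of $S$ and the primes of the cube. Write $\tp$ for the coefficient of $t_1\cdots t_{r-1}$, and define $\Omega\in Z^2(G_{S_1},M^*)$ by
\[\Omega(g,g')(m)=\tp\langle\bar m\,\tilde w'(g),g\tilde w(g')\rangle.\]
For a prime $\ell\in Y_{j_i}$ of the cube, we have
\begin{equation}\label{Omegalocal}
\tr_\ell(m\cup\Omega)=0\quad\text{for every }m\in M.
\end{equation}
To see this, write $\tilde w'=w_0+d\bar x'_{j_i}$ on $G_\ell$. The cocycle $w_0$ vanishes on inertia, so $w_0(\phi)$ is fixed by $\tau$. Hence $\bar mw_0(\phi)$ is orthogonal to $\phi\tilde w(\tau)=(\tau^\ell-1)\phi\bar x_{j_i}$, and $w_0$ contributes zero by \eqref{localformula}. The other summand contributes $\tr_\ell(m\cup d\xi)=-\tr_\ell(dm\cup\xi)$, where $\xi(g)(m)=\tp\langle\bar m\bar x'_{j_i},\tilde w(g)\rangle$. On $\In_\ell$ the cocycle $\tilde w$ involves only $t_i$, so $\xi$ vanishes there, and this contribution is zero too.

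By \eqref{Omegalocal} and local duality, the class of $\Omega$ in $H^2(G_\Sigma,M^*)$ is locally trivial outside $S$, so it lies in a bounded group. It also adds when pairs $(y_{r-1}^0,y_{r-1}^1)$ are concatenated, since $\Omega$ is a coefficient of the symbol of $\langle([m]-1)c'(g),g*c(g')\rangle$. We may therefore add the condition $[\Omega]=0$ to $(*_{r-1})$, and keep the claim.

Now split the sum over $y_k$ into equivalence classes and apply the Cauchy--Schwarz inequality, for $k=1,\dots,r-1$ in turn. We obtain
\begin{equation}\label{CS}
|\EE\,\be(\Phi)|^{2^{r-1}}\ll\EE_{\rm cubes}\,1_{(*_{r-1})}\,\big|\EE_{y_r}\be(\Delta_{\{1,\dots,r-1\}}\Phi)\big|.
\end{equation}
Cubes with some $y_i^0=y_i^1$ contribute negligibly. Fix any other cube satisfying $(*_{r-1})$.

\emph{Step 3: the governing field.} Write $\Omega=d\eta$. At $\ell\notin S_1$, the restriction of $\eta$ to inertia is a Frobenius-equivariant homomorphism. By Lemma \ref{sections}(a) we may assume that it is zero, so that $\eta$ is a cochain of $G_{S_1}$. Let $N_0$ be the smallest extension of $K_1$ which splits $\chi_1,\dots,\chi_{r-1}$, $\tilde w$, $\tilde w'$ and $Z^1(G_{S_1},M^*)$.

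Suppose that $y_r^0$ and $y_r^1$ have the same Frobenius element in $N_0$, and put $\chi=\chi_r$. Then $\chi$ is locally trivial on $S_1$. Indeed, it differs from the cocycle of Lemma \ref{sections}(b) by a cocycle of $G_S$ that is locally trivial on $S$, and $S$ is large. Write $\chi=d\mu_v$ on $G_v$ for $v\in S_1$. For $v\in S$, we take $\mu_v$ to be the difference of $\mu_v(y)$ in the last direction.

We compute the coefficient of $t_1\cdots t_r$ in the symbol of $Q_y(\bc',\bc)$. The symbols of $D_y\bc$ and $D_y\bc'$ are divisible by $t_r$. By \eqref{Q1} and \eqref{Q2}, we may thus discard the multiples of $t_r$ in the symbols of $\bc$ and $\bc'$. Since $x_{j_r}$ and $x'_{j_r}$ vanish, the global cochains become $\tilde w$ and $\tilde w'$, and
\[dc'=t_r\,\bar\chi\cup\tilde w',\qquad c'-c'_v=t_r\,\bar\mu_v\tilde w'\quad(v\in S).\]
In the last sum of \eqref{Q1}, only the primes $\ell=y_i^0,y_i^1$ with $i<r$ can contribute. Such a term equals $t_r\langle\overline{\phi^{-1}\chi(\phi)}(\tau-1)\bar x'_{j_i},\tau\bar x_{j_i}\rangle$, which involves only $t_i$ and $t_r$. The required coefficient is therefore
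\[\lambda(\chi\cup\Omega)+\sum_{v\in S}\tr_v(\mu_v\cup\Omega)=\sum_{v\in\Sigma}\tr_v(\chi\cup\eta)+\sum_{v\in S}\tr_v(\mu_v\cup\Omega).\]
For $v\in S_1$ we have $\tr_v(\chi\cup\eta)=-\tr_v(\mu_v\cup\Omega)$. So the terms on $S$ cancel, and those on $S_1\setminus S$ vanish by \eqref{Omegalocal}. Applying \eqref{localformula} to the rest, we find
\begin{equation}\label{govern}
\Delta_{\{1,\dots,r\}}\Theta(u',u)\equiv\eta(\phi_{y_r^0})(n_r)-\eta(\phi_{y_r^1})(n_r)\pmod p.
\end{equation}
Thus, on each set of $y_r$ with given Frobenius element in $N_0$, the phase in \eqref{CS} is a constant minus $\eta(\phi_{y_r})(n_r)/p$.

\emph{Step 4: the phase is not constant.} On $G_{N_0}$ the map $\eta$ is an equivariant homomorphism, and $\eta(g'g)=\eta(g')+\eta(g)$ for $g'\in G_{N_0}$. Its kernel cuts out a field $N$ as in Lemma \ref{cheb}, of bounded degree and unramified outside $S_1$. Hence $\log|\Delta_N|\ll\exp(\cL-2\cL^{0.7})$, and \eqref{equi} applies to the high index $j_r$. It remains to find an element $g'\in G_{N_0}$ with $\eta(g')(n_r)\neq0$.

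Consider the affine action defined by $(\tilde w',\tilde w)$. For $i<r$, the element $\gamma_i=g_i\tau_{y_i^1}g_i^{-1}\in G_{K_1}$ acts by
\[x\longmapsto x+s_i(x-A_i),\qquad s_i=t_i\bar n_i,\]
where, for $i\leq4$, the constant term of $A_i$ has $H$-component $a_i$. It follows that
\[\gamma=[\gamma_1,\gamma_2]\quad\text{and}\quad\gamma'=[\gamma_{r-1},[\dots,[\gamma_5,[\gamma_3,\gamma_4]]\dots]]\]
act as the translations by $s_1s_2(A_1-A_2)$ and $s_3\cdots s_{r-1}(A_3-A_4)$. So $[\gamma,\gamma']\in G_{N_0}$, and $d\eta=\Omega$ gives
\[\eta([\gamma,\gamma'])=\Omega(\gamma',\gamma)-\Omega(\gamma,\gamma').\]
Write $a_1-a_2=(x',x)$, $a_3-a_4=(z',z)$ and $\Pi=\bar n_1\cdots\bar n_r$. As the $\bar n_i$ are skew-adjoint, the value of this expression at $n_r$ is
\[(-1)^r\big(\langle\Pi x',z\rangle+\langle z',\Pi x\rangle\big).\]
It is nonzero by Step 1.
\end{proof}

\section{\bf Selmer groups of almost all twists}\label{s6}

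Call $\bar u\in\gr^0P$ \emph{spanning} if it is admissible and $\cA(J')=\gr^0V$ whenever $|J\setminus J'|\leq\cL^{0.8}$.

\begin{lemma}\label{span}
Let $y$ be non-exceptional. Every nonzero class in $\Sel(\bV_{f_y})$ is represented by a cocycle with values in a lattice $\cT$ such that, on identifying $\cT$ with its representative, the cocycle comes from $\bc_y(u)\in\ker D_y$ with $u\in F^0P$ and $\bar u$ spanning.
\end{lemma}
\begin{proof}
Take a cocycle $c$ in the class, and write $c=d_yx_j$ on $\In_{y_j}$ with $x_j\in([m_j]-1)\bV$. Define centres in $\bV_H$ as in \eqref{centres}, using $g\bullet x=g*x-c(g)$. They form a nonempty bounded set. Take its affine hull over $\Z_p[\zeta_p]$, and let $\cT$ be the product of these hulls over $H$. This set is stable under the affine action. Changing $c$ by a coboundary translates it, so we may suppose $0\in\cT$. Then $\cT$ is a $G$-stable $\Lambda$-module which contains the $x_j$ and the values of $c$. So it is a lattice, and $c$ comes from some $u\in F^0P$. The leading term $\bar u$ is admissible because $d_yc=0$.

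Suppose that $\cA(J')\neq\cT/\fr\cT$ with $|J\setminus J'|\leq\cL^{0.8}$. Translate again so that $0\in\cA(J')$, and let $\cT_1\subsetneq\cT$ be its preimage. This lattice contains the values of $c$ and the $x_j$ with $j\in J'$. By the definition of $\cT$, it does not contain every $x_j$. The cocycle $w=c\bmod\fr\cT_1$ is ramified at $y_j$ exactly when $x_j\notin\cT_1$. If $k$ is split and $x_k\in\cT_1$, then \eqref{partial} gives $w(\phi_{y_k})_H=0$ for $H\not\ni m_k$. Thus $y$ is exceptional, a contradiction.
\end{proof}

Let $\mathcal K_r\subset\gr^{-r}P'$ be the image of the group of $u'\in F^{-r}P'$ with $\Theta_y(u',F^1P)\subset p\Z_p$. It depends only on the $r$-atom of $y$.

\begin{lemma}\label{few}
Let $y$ be non-exceptional, $r\geq r_0$, and $\bar u$ spanning. Then all but boundedly many $\bar u'\in\mathcal K_r$ are linked with $\bar u$.
\end{lemma}
\begin{proof}
Let $u'$ be as above and $\bc'=\bc'_y(u')$. The condition on $u'$ says that $\nu(\Theta_y(u',x))\geq\nu(x)$ for all $x\in P$. For $x\in V_j$, the global cochain of $\bc_y(x)$ lies in $F^{\nu(x)+1}$. Hence \eqref{Q1} gives
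\begin{equation}\label{gain}
\nu(\partial_{y_j}d_yc')\geq\min\{0,\nu(D_y\bc')+1\}.
\end{equation}
Since $\nu(D_y\bc')\geq1-r$, it follows that $\bar u'$ is admissible, and that the class of $D_y\bc'$ in degree $1-r$ lies in the group of Lemma \ref{obstruction}. The $u'$ for which this class and the $\gr P_0'$-component of $\bar u'$ both vanish form a subgroup of bounded index. Let $\mathcal K^\circ$ be its image in $\mathcal K_r$.

For $u'$ in this subgroup, $c'$ has values in $F^{1-r}V'$, and its class $w$ in degree $1-r$ is a cocycle with $w(\tau_{y_j})=\bar m_j\bar x'_j$. Now \eqref{gain} gives $\nu(\partial_{y_k}d_yc')\geq3-r$. So $\bar m_kw(\phi_{y_k})=0$ whenever $k$ is split and $\bar x'_k=0$. As $y$ is not exceptional, every nonzero element of $\mathcal K^\circ$ has more than $\cL^{0.8}$ nonzero coordinates $\bar x_j'$.

Suppose that $\bar u'\in\mathcal K_r$ is not linked with $\bar u$. For each $H$, the direction space of $\cA_H(J_{\rm fr})$ is isotropic for \eqref{form} and surjects onto $\gr^0V_H$. It therefore contains no nonzero vector $(z',0)$. So there are affine maps $A_H$ with $(\bar x'_j)_H=A_H((\bar x_j)_H)$ for all frequent $j$ with $m_j\notin H$. Two such $\bar u'$ with the same maps $A_H$ differ in $O(\cL^{0.7})$ coordinates, so they are equal if they are congruent modulo $\mathcal K^\circ$. There are boundedly many maps and boundedly many cosets.
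\end{proof}

\begin{proposition}\label{decay}
Suppose that $V$ has a nonzero symmetric bilinear form $V\times V\to\Q_p(1)$ which is equivariant for $M\rtimes G$. Then with probability $1-o(1)$ there is no $u\in F^0P$ with $\bar u$ spanning and $D_y\bc_y(u)=0$.
\end{proposition}
\begin{proof}
We first bound the number of candidates. Put
\[A_r^i=\{u\in F^iP/F^rP:\Theta_y(F^{1-r}P',u)\subset p\Z_p\},\]
which depends only on the $r$-atom of $y$. Let $Y^\circ_r$ be the union of the $r$-atoms containing a non-exceptional point. On $Y_r^\circ$, let $n_r$ be the number of spanning leading terms of elements of $A_r^0$; elsewhere let $n_r=0$. Put $N_r=n_r\#A_r^1$. On an $r$-atom $\mathcal B\subset Y_r^\circ$, orthogonality of characters gives
\[N_{r+1}\leq\frac1{\#\gr^{-r}P'}\sum_{\bar u'\in\gr^{-r}P'}\ \sum_u\be(\Theta_y(u',u)/p).\]
Here $u$ runs over the $N_r\cdot\#\gr^rP$ elements of $F^0P/F^{r+1}P$ with spanning leading term and image in $A_r^0$.

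The inner sum vanishes unless the character $\Theta_y(u',\cdot)/p$ of $F^1P$ is trivial on the common kernel of the characters given by $F^{1-r}P'$. In that case it equals one of them, by duality for finite abelian groups, and so $\bar u'\in\mathcal K_r$. Lemma \ref{few} and Proposition \ref{digit} now give, for fixed $r\geq r_0$,
\[\EE(1_{\mathcal B}N_{r+1})\ll\frac{\#\gr^rP}{\#\gr^{-r}P'}\,\EE(1_{\mathcal B}N_r)+\text{negligible}.\]
Negligible errors remain so when summed over atoms and elements, as there are $\exp(O(\cL^2))$ of these. The product of the ratios over $e$ consecutive values of $r$ is $p^{\dim P-\dim P'}$, which is bounded by \eqref{dims}. Put $r_1=r_0+e$. Multiplication by $p$ embeds $A_{r_0}^0$ in $A_{r_1}^1$. Therefore
\begin{equation}\label{bounded}
\EE\,n_{r_1}\leq\EE\frac{N_{r_1}}{\#A^0_{r_0}}\ll\EE\frac{N_{r_0}}{\#A_{r_0}^0}+o(1)\ll1.
\end{equation}

We now use the symmetric form. It defines an equivariant map $\theta:V\to V'$, and hence a map $C\to C'$ commuting with $D_y$. For each $r\equiv-\nu(\theta)\pmod e$, let $\theta_r$ be the multiple of $\theta$ by a power of $p$ with $\nu(\theta_r)=-r$. If $\bar u$ is spanning, then $(\bar\theta_r\bar u,\bar u)$ is linked. Indeed, the direction spaces are the graphs of $\bar\theta_r$, and on them \eqref{form} becomes $2\langle\varpi^r\bar\theta_rx,z\rangle$, which is not identically zero.

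Let $E_r(\bar u)$ be the event that $y\in Y^\circ_{r_1}$ and that $\bar u$ and $\bar\theta_r\bar u$ have lifts $u\in F^0P$ and $u'\in F^{-r}P'$ with
\[\Theta_y(F^{1-r}P',u)\subset p\Z_p,\qquad\Theta_y(u',F^1P)\subset p\Z_p.\]
For $r\geq r_1$ this is a union of $r$-atoms, and $E_{r+e}(\bar u)\subset E_r(\bar u)$. On one of these atoms fix such $u$ and $u'$; then $\Theta_y(u',u)\in\Z_p$. If $y\in E_{r+e}(\bar u)$, with lift $u_1$ of $\bar u$, then
\[\Theta_y(u',u)=\Theta_y(u',u_1)+\Theta_y(u',u-u_1)\in p\Z_p.\]
Proposition \ref{digit}, applied to $ku'$ for $1\leq k<p$, shows that
\[\Pr E_{r+e}(\bar u)\leq p^{-1}\Pr E_r(\bar u)+\text{negligible}.\]
Together with \eqref{bounded}, this gives $\sum_{\bar u}\Pr E_r(\bar u)\leq Cp^{-r/e}+o(1)$ for each fixed $r$, where $C$ is independent of $r$.

If $y$ is non-exceptional and $D_y\bc_y(u)=0$ with $\bar u$ spanning, then $\theta_r\bc_y(u)$ is also killed by $D_y$. So $y$ belongs to every $E_r(\bar u)$. Apply Lemma \ref{exceptional}, and let $X\to\infty$ and then $r\to\infty$.
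\end{proof}

\begin{theorem}\label{core}
For almost all $f\in\cH_S(X)$, every class in $\Sel(\bV_f)$ is represented by a cocycle with values in an $M\rtimes G$-subrepresentation $V\subset\bV$ that has no nonzero equivariant symmetric form $V\times V\to\Q_p(1)$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{decay} to each of the finitely many representative lattices whose span has such a form. By Lemmas \ref{exceptional} and \ref{span}, the assertion fails for a proportion $o(1)$ of each regular box, uniformly in the box. Lemma \ref{boxes} concludes the proof.
\end{proof}

\section{\bf The density results}\label{s7}

We return to $E$, $K$ and $T$. Let $S$ be large for $T$, and contain the bad primes of $E$ and the primes ramified in $K$. Let $\mathbf k/\Q_p$ be a sufficiently large finite extension. The group $T\rtimes G$ acts on $V_pE$ through $G$ and on $\mathbf k[\G]$ through $\G$. The representation $V_pE\otimes\mathbf k[\G]$ is semisimple. Let $\mathfrak U$ be the set of its absolutely irreducible constituents $U$ with $U^T=0$. Call $U$ \emph{symplectic} if it has a nonzero equivariant alternating form with values in $\mathbf k(1)$.

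For $f\in Z^1(G,T)$, put $s(U_f)=\dim_{\mathbf k}\Sel(U_f)$. If $f$ is surjective, then by Shapiro's lemma and \cite[Example 3.11]{BK},
\begin{equation}\label{shapiro}
\operatorname{corank}\Sel_{p^\infty}(E/L_f)=\operatorname{corank}\Sel_{p^\infty}(E/K)\iff s(U_f)=0\text{ for all }U\in\mathfrak U.
\end{equation}

\begin{proposition}\label{minimal}
Let $M\subset T[p]$ be a nonzero $B$-submodule, let $f_0$ be surjective modulo $M$, and let $\cP$ be as in Section \ref{s4}. For almost all $h\in Z^1(G,M)$, every $U\in\mathfrak U$ with $U^M=0$ satisfies $s(U_{f_0+h})\leq1$, and $s(U_{f_0+h})=0$ unless $U$ is symplectic.
\end{proposition}
\begin{proof}
Map $M\rtimes G$ to $T\rtimes G$ by $(m,g)\mapsto(m+f_0(g),g)$. The images of the two groups in $\operatorname{GL}(V_pE)\times\G$ have the same Zariski closure. Indeed, both groups surject onto $\G$, with kernels $G_{L'}$ and $G_K$, where $L'/K$ is Galois of odd degree; and the Zariski closure of the Galois image on $V_pE$ has at most two components. So $U$ remains absolutely irreducible on $M\rtimes G$, and acquires no new equivariant forms.

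Let $U'=\Hom_{\mathbf k}(U,\mathbf k(1))$ and $f=f_0+h$. The representation $U_f$ is an Artin twist of $V_pE$, or is induced from an Artin twist of the CM character of $E$. In either case its Bloch--Kato tangent space and its invariants under complex conjugation have dimension $\frac12\dim U$. Neither $U_f$ nor $U'_f$ has nonzero Galois invariants. The duality formula \cite[II.2.2]{FPR} thus gives $s(U_f)=s(U'_f)$.

Apply Theorem \ref{core} to $\bV=U\oplus U'$. Suppose its conclusion holds for $h$, and take nonzero classes $c\in\Sel(U_f)$ and $c'\in\Sel(U'_f)$. Let $V$ be the subrepresentation given for the class $(c,c')$. The symmetric form
\[\big((x,x'),(z,z')\big)\longmapsto\langle x',z\rangle+\langle z',x\rangle\]
vanishes on $V$, as one sees by composing it with the $\Q_p$-linear functionals on $\mathbf k$. So $\mathbf kV$ is a proper subrepresentation of $U\oplus U'$ which surjects onto both factors. It is the graph of an isomorphism $\theta:U\to U'$, and isotropy says that $\theta$ is alternating. Moreover $c'=\theta c$. By Schur's lemma $\theta$ is unique up to a scalar, and $c'$ was arbitrary, so $s(U'_f)=1$.
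\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Since $\operatorname{End}_K(E)=\Z$, the representation $V_pE$ is absolutely irreducible on $G_K$. So $U=V_pE\otimes\rho$ belongs to $\mathfrak U$, and it is symplectic exactly when $\rho$ is orthogonal. The multiplicity in the theorem is $s(U_f)$. Apply Proposition \ref{minimal} with $M=T[p]$ and $K'=\Q$ to each coset of $Z^1(G,M)$, and use the last assertion of Proposition \ref{disc}.
\end{proof}

For Theorem \ref{thmA} we must also control the parity of $s(U_f)$.

\begin{lemma}\label{parity}
Let $U\in\mathfrak U$ be symplectic. Then
\[(-1)^{s(U_f)-s(U_0)}=\prod_v\delta_v(U,f),\]
where the sign $\delta_v(U,f)$ depends only on the class of $f|_{G_v}$, and is $1$ if that class is trivial. For $\ell\notin S$ it equals $(-1)^k$, where $k$ is the number of orbits of $\zeta\mapsto\zeta^\ell$ on the eigenvalues $\zeta\neq1$ of $f(\tau_\ell)$ on $U$, counted with multiplicity. In particular, it is $1$ when $\ell\notin S$ and $\ell\equiv1\pmod{|T|}$.
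\end{lemma}
\begin{proof}
We use the following theorem of Mazur--Rubin \cite[Theorem 1.4]{MR07} and Nekov\'a\v r \cite{Ne13,Ne15}. Let $p$ be odd. Suppose two symplectic geometric representations have self-dual lattices whose reductions are identified, compatibly with the pairings. Let $\mathcal F_v$ and $\mathcal F'_v$ be the local conditions that they induce on the common reduction. Then the values of $\dim\Sel-\dim H^0$ for the two representations differ, modulo $2$, by the sum of the numbers $d_v=\dim\mathcal F_v/(\mathcal F_v\cap\mathcal F_v')$. For $v\nmid p$, the sign $(-1)^{d_v}$ is the ratio of the two local root numbers.

Choose a stable lattice $\mathcal M\subset U$ which is the sum of its intersections with the eigenspaces of $T$, and let $\mathcal M^\perp$ be its dual. After a ramified quadratic extension of $\mathbf k$, with uniformizer $\pi_0$, the lattice
\[\sum_{i\in\Z}\big(\pi_0^i\mathcal M\cap\pi_0^{-i}\mathcal M^\perp\big)\]
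is self-dual, as one checks in a symplectic basis. It is stable and is again a sum of eigenspaces, so $T$ acts trivially on its reduction. The theorem thus applies to $U_f$ and $U_0$. Changing $f|_{G_v}$ by a coboundary conjugates by an element of $T$, which does not affect $d_v$.

For $\ell\notin S$, the representation $U_0$ is unramified, and inertia acts on $U_f$ through a cyclic group of odd order. The semisimplification of $U_f|_{G_\ell}$ is a sum of dual pairs and of ramified irreducible symplectic representations. A dual pair has root number $1$, since the determinant of either member is trivial at $-1$. A symplectic constituent is induced from a tame character $\psi_0\psi_1$ of an unramified extension of even degree, where $\psi_0$ is trivial on the subfield of index two and $\psi_1$ is unramified quadratic. The root number of $\psi_0$ is $1$ by Fr\"ohlich--Queyrut \cite{FQ}, since $\psi_0$ has odd order on units. Twisting by $\psi_1$ changes the sign. So the root number of $U_f$ is $-1$ to the number of ramified irreducible constituents, and this number is $k$.
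\end{proof}

\begin{proposition}\label{zeroone}
For every $E_{/\Q}$, the ratio $R_{\G,K}(E;x)/M_{\G,K}(x)$ has a limit. The limit is positive unless $R_{\G,K}(E;x)$ is identically zero.
\end{proposition}
\begin{proof}
Let $\mathcal Z$ be the set of surjective $f$ satisfying the conditions in \eqref{shapiro}, and put $M=T[p]$. Take $f_0\in\mathcal Z$, and a large set $S'\supseteq S$ outside which $f_0$ is unramified. For $\delta$, take the tuple of signs $\delta_\ell$ in Lemma \ref{parity}, as $U$ runs over the symplectic members of $\mathfrak U$. The parities of the corresponding $s(U_{f_0+h})$ depend only on the datum of $h$, and they are even when the datum is trivial. If $M$ acts trivially on $U$, then $s(U_{f_0+h})=s(U_{f_0})=0$. For the other $U$ we have Proposition \ref{minimal}. The hypothesis of Proposition \ref{disc} is therefore satisfied, and we compare its conclusion with \eqref{total}.
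\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{zeroone}, it suffices to construct one extension. Let $\cP$ be the set of primes split in $K(\mu_{|T|})$. Let $\mathcal F$ be the group of cocycles in $Z^1(G,T)$ which are locally trivial on $S$ and unramified outside $\cP$. Then $s(U_f)$ is even for all $f\in\mathcal F$ and all symplectic $U\in\mathfrak U$. In case (1) this follows from Lemma \ref{parity}, because $s(U_0)=0$. In case (2) no $U$ is self-dual, because the characters of $T$ in $U$ form a single $B$-orbit.

Put $T_i=T[p^i]$. We show, by downward induction on $i$, that some $f\in\mathcal F$ is surjective modulo $T_i$ and has $s(U_f)=0$ for each $U\in\mathfrak U$ on which $T_i$ acts trivially. When $T_i=T$, take $f=0$.

Suppose that $f$ works for some $i\geq1$, and put $M=T_i/T_{i-1}$. Fix a Galois field as in Lemma \ref{sections}(b) for $W=T_i$, with $S_1\supseteq S$ large for $T_i$. Choose one prime of $\cP\setminus S_1$ for each Frobenius element that occurs. Let $S'$ be a large set containing these primes, the set $S_1$, and the ramification of $f$. By that lemma, every finitely supported family $(m_\ell)_{\ell\in\cP\setminus S'}$ in $M$ is the ramification outside $S'$ of the reduction $h$ of some $\tilde h\in\mathcal F\cap Z^1(G,T_i)$. This gives $\gg X(\log X)^{b(\cP)-1}$ elements $h\in\cH_{S'}(X)$.

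Apply Propositions \ref{count} and \ref{minimal} to $T/T_{i-1}$. For one of these $h$, the cocycle $f+\tilde h$ is surjective modulo $T_{i-1}$, and $s(U_{f+\tilde h})\leq1$ for every $U$ which is trivial on $T_{i-1}$ but not on $T_i$. Equality can hold only for symplectic $U$, and for these it is excluded by parity. The twists of the $U$ which are trivial on $T_i$ are unchanged. This completes the induction, and the case $i=0$ gives the required extension.
\end{proof}

\end{document}
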